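\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\un}{\mathrm{un}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
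\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smooth models and unramified invariants of normic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an \'etale algebra over an arbitrary field $k$. We construct a regular projective model of the equation $P(t)=N_{K/k}(\mathbf z)$, smooth when the irreducible factors of $P$ are separable. It contains an open subset, given in closed form and smooth over $\PP^1$, which computes every unramified invariant with transfers. Both results extend to several variables. The second rests on a necessary and sufficient criterion for partial compactifications of torsors under tori.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $K$ an \'etale $k$-algebra of degree $n$ and $P(t)\in k[t]$ a nonconstant polynomial. This article is about the smooth models of the normic bundle
\begin{equation}\label{eq:norm}
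P(t)=N_{K/k}(\mathbf z)
\end{equation}
and the birational invariants that can be read off from them.

Over a number field, the rational points of a smooth proper model of \eqref{eq:norm} are expected to be governed by its Brauer group \cite{CT03}. Explicit models have been available only in special cases. For $n=2$ they are conic bundles. V\'arilly-Alvarado and Viray \cite{VV12,VV15} treated cyclic $K/k$ and separable $P$ of degree $0$ or $-1$ modulo $n$. The general case is mentioned as an outstanding difficulty in \cite{Wei22} and \cite{Liu}.

For this reason one has worked with partial compactifications, in characteristic zero. The first is due to Colliot-Th\'el\`ene, Harari and Skorobogatov \cite{CHS03}. It was used in \cite{Wei14,DSW}, but its Brauer group can contain ramified classes. Wei \cite[Theorem 2.7]{Wei22} enlarged it to a variety $X'$ with $\Br(X')=\Br_\un(X')$, and Liu \cite{Liu} deduced a formula for the vertical classes when $K/k$ is Galois. These varieties involve an unspecified compactification of the norm one torus, and the results concern the Brauer group. For a torus itself, unramified cohomology of higher degree has been studied through flasque resolutions by Blinstein and Merkurjev \cite{BM13} and by Demarche and Long \cite{DL}.

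We strengthen Wei's theorem in three ways.

First, we construct a full compactification. For all $k$, $K$ and $P$, an explicit sequence of blow-ups yields a regular projective model $X^c$ of \eqref{eq:norm}. It is smooth over $k$ if the irreducible factors of $P$ are separable (Theorem \ref{thm:model}).

Second, we define in closed form an open subset $X\subset X^c$, smooth over $\PP^1$. Our main theorem (Theorem \ref{thm:main}) says that, for \emph{every} functor $\F$ with purity and transfers, all elements of $\F(X)$ are unramified. Homotopy invariance is not required. In every characteristic we get
$$\Br(X)=\Br(X^c),\qquad \Pic(\ov{X^c})\cong\Pic(\ov X)\oplus(\text{a permutation module}).$$
If $k$ is perfect, we also get
$$H^0(X,\mathcal H^i(\mu_N^{\otimes j}))=H^i_\un(k(X),\mu_N^{\otimes j}),\qquad H_0^{\mathrm{Sus}}(X_F)=\mathrm{CH}_0(X^c_F)$$
for all $i,j$, all $N$ invertible in $k$ and all fields $F\supset k$. The main theorem holds for Wei's $X'$ too. Over the zeros of $P$, the variety $X$ keeps only some of Wei's divisors, and in general none of these can be removed, even for the Brauer group (Proposition \ref{prop:min}).

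Third, for a torsor under any $k$-torus over a base of any dimension, we determine exactly which monomial partial compactifications have this property locally on the base (Theorem \ref{thm:crit}).

The first two results are proved for $N_{K/k}(\mathbf z)=f$, where $f$ is a function on a regular variety whose divisor has normal crossings. In characteristic zero this covers polynomials in any number of variables. In positive characteristic and several variables, normal crossings remain a hypothesis.

Section \ref{sec:con} constructs $X^c$ and $X$. Section \ref{sec:crit} establishes the criterion, and Section \ref{sec:main} deduces the main theorem. Section \ref{sec:curve} returns to one variable, treats Wei's varieties and gives examples.

\bigskip
{\bf Terminology.} Let $k_s$ be a separable closure of $k$ and $\Gamma=\Gal(k_s/k)$. A bar denotes base change to $k_s$. A variety is an integral separated $k$-scheme of finite type. A \emph{geometric DVR} is the local ring of a regular variety at a point of codimension one. We put $Z_K=\Hom_k(K,k_s)$ and write $1_M$ for the characteristic function of a set $M$. An \emph{orbit sum} is the sum of the distinct elements of an orbit.

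A \emph{normal crossings pair} $(B,\Delta)$ consists of a regular variety $B$, with $\ov B$ connected, and a reduced divisor $\Delta$ such that, at each point of $\ov B$, the equations of the irreducible components of $\ov\Delta$ through that point are part of a regular system of parameters. Its \emph{strata} are the connected components of the intersections of components of $\ov\Delta$.

\section{The construction of the compactifications}\label{sec:con}

We begin with local notation. Let $(B,\Delta)$ be a normal crossings pair, $T$ a $k$-torus of dimension $d$ and $Y\to B\setminus\Delta$ a $T$-torsor.

Let $O$ be either a local ring of $\ov B$ or the ring $\mathcal O_{B,b_0}\otimes_kk_s$ for a point $b_0\in B$. It is a regular semilocal domain, hence factorial. Let $t_1,\dots,t_r\in O$ be equations of the components of $\ov\Delta$ that meet $\Spec O$. The torsor is trivial over $O[1/t_1\cdots t_r]$, so $\ov Y\times_{\ov B}\Spec O$ is the spectrum of
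$$O[Y]=O[t_1^{-1},\dots,t_r^{-1}][x_1^{\pm1},\dots,x_d^{\pm1}].$$
The group $L_O=O[Y]^\times/O^\times$ is free on the $t_i$ and the $x_l$. Put
$$L_O^\vee=\Hom(L_O,\Z),\qquad \Lambda_O=\{\lambda\in L_O^\vee:\lambda(t_i)\geq0\text{ for all }i\}.$$
The ring in the next lemma is an extended Rees algebra, or relative Cox ring, of the kind used for resolution of singularities in \cite{AQ,Wlo}.

\begin{lem}\label{lem:rees}
Let $\lambda_1,\dots,\lambda_s\in\Lambda_O$. Let $C\subset O[Y][\xi_1^{\pm1},\dots,\xi_s^{\pm1}]$ be the $O$-algebra generated by the variables $\xi_j$ and the elements $h\prod_j\xi_j^{-\lambda_j(h)}$, $h\in O[Y]^\times$. Then $C$ is regular and of finite type over $O$, and inverting the $\xi_j$ gives the whole Laurent ring. At each prime of $C$, the $\xi_j$ lying in that prime are part of a regular system of parameters. If $O$ is local and $s=1$, the ideal $\xi_1C$ is prime and meets $O$ in $(t_i:\lambda_1(t_i)>0)$.
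\end{lem}

\begin{proof}
Put $\mu_i=\prod_j\xi_j^{\lambda_j(t_i)}$ and
$$C_0=O[\xi_1,\dots,\xi_s,u_1^{\pm1},\dots,u_r^{\pm1},w_1^{\pm1},\dots,w_d^{\pm1}],\qquad C'=C_0/(t_i-u_i\mu_i)_{1\le i\le r}.$$
The assignments $u_i\mapsto t_i/\mu_i$ and $w_l\mapsto x_l\prod_j\xi_j^{-\lambda_j(x_l)}$ define a surjection $C'\to C$. After inverting the $\xi_j$, it becomes an isomorphism onto the Laurent ring.

Localize $C_0$ at a prime $\mathfrak p$ containing the $r$ relations, and let $J=\{j:\xi_j\in\mathfrak p\}$ and $I=\{i:\mu_i\in\mathfrak p\}$. Modulo the $\xi_j$ with $j\in J$, the $i$-th relation becomes $t_i$ if $i\in I$, and it eliminates $u_i$ if $i\notin I$. Since $O/(t_i)_{i\in I}$ is regular of codimension $|I|$, the relations together with the $\xi_j$, $j\in J$, are part of a regular system of parameters. Thus $C'$ is regular and the $\xi_j$ are not zero divisors in it, so $C'=C$. In the last case of the statement, take $I=\{i:\lambda_1(t_i)>0\}$. Then $C/\xi_1C$ is a Laurent ring over the domain $(O/(t_i)_{i\in I})[t_i^{-1}:i\notin I]$.
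\end{proof}

For a point $b\in\ov B$ with local ring $O_b$, we write $L_b$ and $\Lambda_b$ for the objects above, and $I_b$ for the set of components of $\ov\Delta$ through $b$. Let $\lambda\in\Lambda_b$ be primitive, and choose a unit $h_0$ of $O_b[Y]$ with $\lambda(h_0)=1$. Put
$$O_{b,\lambda}=O_b[\,h: h\in O_b[Y]^\times,\ \lambda(h)\geq0\,].$$
The ring $C$ attached to the single element $\lambda$ is the Laurent ring
\begin{equation}\label{eq:laurent}
C=O_{b,\lambda}[(h_0/\xi_1)^{\pm1}].
\end{equation}
Hence $O_{b,\lambda}$ is regular and $h_0$ generates a prime ideal in it. This defines a discrete valuation of $k_s(Y)$ which induces $\lambda$ on $L_b$. We call such valuations \emph{monomial}. If $b'$ is a generization of $b$, then $\Lambda_{b'}$ is a face of $\Lambda_b$, and the two constructions agree on it. We may therefore identify the primitive elements of $\Lambda_b$ with the monomial valuations whose centre lies in $\Spec O_b$.

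\begin{defi}
A \emph{monomial partial compactification} of $Y$ is a regular variety $U$ over $B$, containing $Y$ as an open subset, such that the valuations of all prime divisors in $\ov U\setminus\ov Y$ are monomial. We write $R_b(U)\subset\Lambda_b$ for the set of those valuations with centre in $\Spec O_b$.
\end{defi}

For the rest of this section, let $f$ be a unit on $B\setminus\Delta$, let $Q=R_{K/k}\Gm$, and let
\begin{equation}\label{eq:Y}
Y\subset Q\times(B\setminus\Delta),\qquad N_{K/k}(\mathbf z)=f.
\end{equation}
For \eqref{eq:norm} we take $B=\PP^1$, $f=P$ and $\Delta=\{P=0\}\cup\{\infty\}$. For a polynomial in several variables in characteristic zero, Hironaka's theorem provides such a pair with $B$ projective.

Let $z_\sigma$, $\sigma\in Z_K$, be the coordinates of $\ov Q$. Let $e_i$ be the order of $f$ along $i\in I_b$, and put $e(m)=\sum e_im_i$ for $m\in\Z^{I_b}$. Evaluating on the $z_\sigma$ and the $t_i$ gives
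\begin{equation}\label{eq:lattice}
L_b^\vee=\{(a,m)\in\Z^{Z_K}\times\Z^{I_b}:\varepsilon(a,m)=0\},\qquad\varepsilon(a,m)=\sum_\sigma a_\sigma-e(m).
\end{equation}
The stabilizer of $b$ in $\Gamma$ acts by permuting the coordinates.

Our construction uses classical toroidal tools \cite{KKMS}. We separate conjugate divisors by barycentric subdivision, as is done for tori in \cite{CHS05}. We then subdivide two-dimensional cones by a Euclidean algorithm, as in \cite{DCP,Gow}.

The \emph{total blow-up} of a normal crossings pair is obtained by blowing up the strata of largest codimension, then the strict transforms of the strata of the next codimension, and so on. It is a normal crossings pair over $k$, and locally it is given by barycentric subdivision. Boundary components arising from strata of the same codimension are disjoint. In particular conjugate components are disjoint, so the $k$-irreducible boundary components are regular and cross normally.

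\medskip
\emph{Step 1.} Let $Q^c$ be the total blow-up of $R_{K/k}\PP^1$, with the complement of $Q$ as boundary. Let $B_1$ be the result of applying the total blow-up $n$ times to $(B,\Delta)$; if $B$ is a curve, then $B_1=B$. Put $W_0=Q^c\times B_1$. The function $g=N_{K/k}(\mathbf z)/f$ is a unit on $Q\times(B\setminus\Delta)$, whose complement we take as boundary.

\medskip
\emph{Step 2.} Call a pair $(D,D')$ of $k$-irreducible boundary components \emph{bad} if $D\cap D'\neq\emptyset$ and $\ord_Dg>0>\ord_{D'}g$. Its \emph{gap} is $\ord_Dg-\ord_{D'}g$. As long as there are bad pairs, choose one with maximal gap and blow up $D\cap D'$.

\begin{thm}\label{thm:model}
Step 2 ends with a variety $W$ on which $g$ is a morphism to $\PP^1$. The fibre
$$X^c=g^{-1}(1)$$
is regular and projective over $B$. It is a monomial partial compactification of $Y$, and $(X^c,X^c\setminus Y)$ is a normal crossings pair. If $B$ and all its strata are smooth, then $X^c$ is smooth over $k$.
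\end{thm}

\begin{proof}
Each blow-up preserves regularity and normal crossings, and also smoothness of the variety and its strata when this holds at the start. Suppose we blow up a bad pair $(D,D')$ of maximal gap $\delta$. This pair becomes disjoint. Along an exceptional component, $g$ has order $\ord_Dg+\ord_{D'}g$, which lies strictly between $\ord_{D'}g$ and $\ord_Dg$. If this component forms a bad pair with the strict transform of $D''$, then $D''$ meets both $D$ and $D'$. So one of $(D,D'')$ and $(D'',D')$ was bad, with a strictly larger gap than the new pair. Thus all new gaps are less than $\delta$, and the number of pairs of gap $\delta$ drops. The process therefore ends. The zeros and poles of $g$ are then disjoint, so $g$ is a morphism.

All centres are $Q$-stable, so $Q$ acts on $W$ over $B$. Over $k_s$, let $\Gm$ act through one coordinate $z_\sigma$. The function $g$ has weight one for this action, which therefore gives an isomorphism
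$$\Gm\times\ov{X^c}\xrightarrow{\ \sim\ }g^{-1}(\Gm)\subset\ov W$$
carrying $\Gm\times\ov Y$ onto the complement of the boundary. This proves that $\ov{X^c}$ is integral, and gives the assertions on regularity, normal crossings and smoothness. The boundary components of $\ov{X^c}$ are the traces of those components of $\ov W$ along which $g$ has order zero.

Fix $b\in\ov B$. The morphism $(t_i):\Spec O_b\to\mathbb A^{I_b}$ is flat and meets every torus orbit. Blow-ups commute with flat base change. So over $\Spec O_b$ the variety $\ov W$ is the pull-back of a toric variety, whose fan $\Sigma_b$ subdivides $\mathbb R^{Z_K}\times\mathbb R_{\geq0}^{I_b}$. The chart of a ray with primitive generator $\lambda$ pulls back to the ring $O_{b,\lambda}$ formed for the trivial $Q$-torsor, and the order of $g$ along its divisor is $\varepsilon(\lambda)$. If $\varepsilon(\lambda)=0$, the quotient of this ring by $g-1$ is a domain, by the previous paragraph. It is therefore equal to its image in $O_b[Y]$, which is the ring $O_{b,\lambda}$ formed for $Y$. Hence the boundary valuations are monomial, and $R_b(X^c)$ consists of the generators of the rays of $\Sigma_b$ on which $\varepsilon$ vanishes.
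\end{proof}

We now select some boundary divisors. The rays of the fan of $Q^c$ are generated by the nonzero elements of $\{-1,0,1\}^{Z_K}$. Call the primitive generators of the rays of the fan of $B_1$ over $b$ the \emph{weights} at $b$. They include
\begin{equation}\label{eq:weights}
1_J+c\,1_{J'},\qquad J,J'\subset I_b\text{ disjoint},\quad J\neq\emptyset,\quad0\leq c\leq n.
\end{equation}
Indeed, $1_J$ appears in the first barycentric subdivision. For $J'\neq\emptyset$ and $c\geq1$, induction shows that $1_{J'}$ and $1_J+c1_{J'}$ span a cone of the $c$-th one.

For $e\in\Z$, call $M\subset Z_K$ \emph{$e$-admissible} if $|M|$ is the $\ell$-part of $\gcd(e,n)$ for some prime $\ell$. Singletons are always admissible.

\begin{lem}\label{lem:rays}
The set $R_b(X^c)$ contains the following vectors:
\begin{enumerate}
\item[\rm(h)] $(1_M-1_{M'},0)$, where $M,M'\subset Z_K$ are disjoint and $|M|=|M'|$ is $1$ or a prime power;
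\item[\rm(v)] $\bigl(\frac{e(m)}{|M|}1_M,m\bigr)$, where $m$ is a weight at $b$ and $M$ is $e(m)$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
These vectors are primitive and killed by $\varepsilon$. Those of type (h), and those of type (v) with $e(m)=0$, already occur on $W_0$. Suppose $e(m)\neq0$, with sign $\pm$. The vectors $(\pm1_M,0)$ and $(0,m)$ span a cone of the fan of $W_0$, and $\varepsilon$ has opposite signs on them. As there are no bad pairs on $W$, the form $\varepsilon$ does not take both signs on any cone of $\Sigma_b$. So the ray of this cone on which $\varepsilon$ vanishes belongs to $\Sigma_b$.
\end{proof}

\begin{defi}\label{def:X}
The variety $X$ is obtained from $X^c$ by deleting all boundary components other than those of types (h) and (v), and all strata of codimension at least two.
\end{defi}

The list in Lemma \ref{lem:rays} is compatible with generization and with $\Gamma$. So $X$ is defined over $k$, and $R_b(X)$ is exactly this list. The morphism $X\to B_1$ is smooth. Over $B\setminus\Delta$ it is a bundle of smooth toric varieties. Let $\pi$ be a local equation of a boundary component of $\ov B_1$ along which $f$ has order $e$. Near the divisor attached to this component and to $M$, the variety $\ov X$ is given by
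\begin{equation}\label{eq:chart}
\prod_\sigma z'_\sigma=f/\pi^e\neq0,\qquad z_\sigma=\pi^{e/|M|}z'_\sigma\ \ (\sigma\in M),\qquad z_\sigma=z'_\sigma\ \ (\sigma\notin M).
\end{equation}
In one variable, these charts are due to Wei \cite[\S2]{Wei22}.

\section{A criterion for torsors under tori}\label{sec:crit}

In this section $Y\to B\setminus\Delta$ is a torsor under an arbitrary $k$-torus, and $U$ is a monomial partial compactification of $Y$. We abbreviate $R_b(U)$ to $R_b$.

We follow the functorial point of view of \cite{CT95}. Let $\F$ be a contravariant functor from regular varieties to sets. Extend it to their local rings and function fields by direct limits. Let $A$ be a geometric DVR with fraction field $E$. An element of $\F(E)$ is \emph{unramified at $A$} if it comes from $\F(A)$. We write $\F_\un(E)$ for the set of elements unramified at all such $A$.

\begin{defi}
The functor $\F$ is \emph{pure} if $\F(V)\to\F(V')$ is surjective whenever $V'\subset V$ is open with complement of codimension at least two.

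It \emph{has transfers} if it takes values in abelian groups and the following holds. For each finite extension $A\subset A'$ of geometric DVRs, with fraction fields $E\subset E'$, there is a map $\F(E')\to\F(E)$ that takes elements unramified at $A'$ to elements unramified at $A$, and whose composite with $\F(E)\to\F(E')$ is multiplication by $[E':E]$.

We say that $U$ is \emph{$\F$-complete} over $B$ if, for every smooth morphism of varieties $B'\to B$, every element of $\F(U\times_BB')$ is unramified at all geometric DVRs of $k(U\times_BB')$ that have a centre on $B'$.
\end{defi}

If $U$ is proper over $B$, it is $\F$-complete for every $\F$, by the valuative criterion.

\begin{exam}\label{ex:functors}
The following functors are pure and have transfers.
\begin{enumerate}[(a)]
\item The additive group $\mathcal O$ of regular functions, with the trace.
\item The Brauer group, in every characteristic. For a torus $T_1$ and $i\leq2$, the group $H^i(V,T_1)$ of a regular variety is unchanged by removing a closed subset of codimension at least two \cite[Theorem 6.1]{Ces}. For corestriction see \cite[\S3.8]{CTSk}.
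\item Flat cohomology $H^1(-,S)$, where $S$ is an algebraic $k$-group of multiplicative type. Write $S$ as the kernel of a surjection of tori $T_1\to T_2$ with $T_1$ quasi-trivial. Purity follows from the result just quoted and the five lemma. Over a local ring $A$ we have $H^1(A,S)=\mathrm{Coker}(T_1(A)\to T_2(A))$, so norms give transfers.
\item For $k$ perfect, every homotopy invariant Nisnevich sheaf with transfers, by the Gersten resolution \cite[Theorem 24.11]{MVW}, and the functor $A^0(-,\mathcal M)$ of every cycle module $\mathcal M$ \cite{Rost}. This includes $H^0_{\mathrm{Zar}}(-,\mathcal H^i(\mu_N^{\otimes j}))$ for $N$ invertible in $k$.
\end{enumerate}
The functors in (a), (b) and (d) are Zariski sheaves, and for them $\F(V)\to\F(k(V))$ is injective.
\end{exam}

Let $B'\to B$ be smooth, let $A$ be a geometric DVR with fraction field $E$, and let $y\in(Y\times_BB')(E)$ be a point whose image in $B'(E)$ lies in $B'(A)$. The ring $\ov A$ has finitely many maximal ideals, which $\Gamma$ permutes transitively. Fix one of them, $\mathfrak m$. Let $H$ be its stabilizer and $b$ its image in $\ov B$. Then $H$ fixes $b$, and
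$$\lambda_y(h)=\ord_{\mathfrak m}h(y)$$
defines an element $\lambda_y\in\Lambda_b^H$ with $\lambda_y(t_i)>0$ for all $i\in I_b$.

The point $y$ need not extend to an $A$-point of $U$. We shall extend it instead to a regular variety that maps to $U$ outside codimension two.

\begin{lem}\label{lem:lift}
Suppose that $\lambda_y$ lies in the monoid generated by the $H$-orbit sums in $R_b$. Then $y^*\alpha$ is unramified at $A$, for every pure functor $\F$ and every $\alpha\in\F(U\times_BB')$.
\end{lem}

\begin{proof}
Let $b_0\in B$ be the image of $b$ and $O=\mathcal O_{B,b_0}\otimes_kk_s$. Let $R\supset R_b$ be the finite $\Gamma$-set of boundary valuations of $\ov U$ with centre in $\Spec O$. Each of them gives an element of $\Lambda_O$. Form the ring $C$ of Lemma \ref{lem:rees}, with variables $\xi_v$ for $v\in R$. The group $\Gamma$ acts on $C$ semilinearly, permuting the $\xi_v$. By Galois descent, $\Spec C=\ov V$ for a regular affine scheme $V$ of finite type over $\mathcal O_{B,b_0}$. It contains the open subset
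$$V^0=(Y\times_B\Spec\mathcal O_{B,b_0})\times Q_R,$$
where $Q_R$ is the quasi-trivial torus with coordinates $\xi_v$. Let $\mathrm{pr}:V^0\to Y\subset U$ be the projection.

Write $\lambda_y=\sum_{v\in R}n_vv$, where the integers $n_v\geq0$ are constant on $H$-orbits and vanish outside $R_b$. Let $k_R$ be the \'etale algebra attached to $R$. Then $Q_R(E)=(E\otimes k_R)^\times$. The ring $A\otimes k_R$ is a product of semilocal principal ideal domains, and its maximal ideals correspond to the $H$-orbits in $R$. Hence there is $\xi\in Q_R(E)$ with $\ord_{\mathfrak m}\xi_v=n_v$ for all $v$. At the point $(y,\xi)$, the elements $h\prod\xi_v^{-v(h)}$ have order zero at $\mathfrak m$. So all elements of $C$ have nonnegative order at $\mathfrak m$. Since $C$ is $\Gamma$-stable, the same holds at every maximal ideal of $\ov A$. Thus $(y,\xi)$ extends to a morphism $s:\Spec A\to V$.

Delete from $V$ the components of $V\setminus V^0$ that miss the image of the closed point. Each remaining component is the image of a component $D$ of $\ov V\setminus\ov{V^0}$ through $\ov s(\mathfrak m)$. Exactly one variable $\xi_v$ vanishes on $D$. We have $n_v>0$, so $v\in R_b$. As in \eqref{eq:laurent}, the ring
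$$(C\otimes_OO_b)[\xi_w^{-1}:w\neq v]$$
is a Laurent ring over $O_{b,v}$, in which $\xi_v$ is a unit times $h_0$. Therefore the local ring of $\ov V$ at the generic point of $D$ dominates the valuation ring of $v$, which is a local ring of $\ov U$. It follows that $\mathrm{pr}:V\dashrightarrow U$ is defined at all points of codimension one.

After spreading out and shrinking, we may assume that $V$ is a regular variety over $B$, and that $\mathrm{pr}$ is defined on an open subset $V'$ with complement of codimension at least two. Regularity and the codimension bound survive base change to $B'$. So $\mathrm{pr}^*\alpha$ extends to the connected component of $V\times_BB'$ that contains the $A$-point given by $s$ and $y$. Evaluating at this $A$-point gives an element of $\F(A)$ with image $y^*\alpha$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $b$ run over the points of $\ov B$, and $H$ over the open subgroups of $\Gamma$ fixing $b$.
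\begin{enumerate}[\rm(1)]
\item The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $U$ is $\F$-complete for every pure functor $\F$ with transfers.
\item $U$ is $\F$-complete for $\F=\mathcal O$ and for $\F=H^1(-,S)$, for all $S$ of multiplicative type.
\item For all $b$ and $H$:
\begin{itemize}
\item[\rm(A)] $R_b$ spans the same real convex cone as $\Lambda_b$;
\item[\rm(B)] the $H$-orbit sums in $R_b$ generate the group $(L_b^\vee)^H$.
\end{itemize}
\end{enumerate}
\item $U$ is $\F$-complete for every pure functor $\F$ if and only if, for all $b$ and $H$, the $H$-orbit sums in $R_b$ generate the monoid $\Lambda_b^H$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} Let $A$ be a geometric DVR of $E=k(U\times_BB')$ with a centre on $B'$, let $y$ be the generic point, and let $\alpha\in\F(U\times_BB')$. In case (2), Lemma \ref{lem:lift} applies at once.

Assume (iii). By (A), $\lambda_y$ is an interior point of the cone spanned by $R_b$. So $\lambda_y=\sum_{v\in R_b}c_vv$ with all $c_v$ rational and positive. By averaging we make the $c_v$ constant on $H$-orbits. By (B) we also have $\lambda_y=\sum n_vv$ with integers $n_v$ constant on $H$-orbits. Choose $N\geq1$ such that each $Nc_v$ is an integer at least $|n_v|$. Then both $N\lambda_y$ and $(N+1)\lambda_y$ lie in the monoid generated by the orbit sums.

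Let $\varpi$ be a uniformizer of $A$ and $j\in\{N,N+1\}$. The ring $A_j=A[x]/(x^j-\varpi)$ is a geometric DVR with the same residue field as $A$. Passing to $A_j$ leaves $b$ and $H$ unchanged and multiplies $\lambda_y$ by $j$. By Lemma \ref{lem:lift}, $\alpha$ becomes unramified at $A_j$. By transfer, $j\alpha$ is unramified at $A$. Subtracting the two cases proves (i). Clearly (i) implies (ii).

\emph{Necessity.} Assume (ii), or the completeness in (2), which includes (ii). We may replace $k$ by a finite separable extension $k'$. Indeed, $B_{k'}\to B$ is smooth. A pure functor $\mathcal G$ over $k'$ with values in pointed sets gives the pure functor $V\mapsto\mathcal G(V_{k'})$ over $k$, where we take the product over the components. On $k'$-varieties the latter has $\mathcal G$ as a direct factor. For $\mathcal G=H^1(-,S)$ it is $H^1(-,R_{k'/k}S)$, and all functors used below are pointed.

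Suppose (A) fails. Then there are $h\in O_b[Y]^\times$ and a primitive $\lambda\in\Lambda_b$ such that $\lambda(h)<0$, while $v(h)\geq0$ for all $v\in R_b$. We may assume that $b$, $h$ and $\lambda$ are fixed by $\Gamma$. The function $h$ is regular on $U$ over a neighbourhood of the image of $b$, and has a pole at $\lambda$. This contradicts $\mathcal O$-completeness.

For the remaining conditions we may assume $H=\Gamma$. Put $R=R_b$. Let $\widetilde T$ be the torus with character group $L_b$, and define $\rho:Q_R\to\widetilde T$ by $\rho^*h=\prod\xi_v^{v(h)}$. By (A), $\rho$ is surjective. Let $S$ be its kernel, and let $\mathbb A_R\supset Q_R$ be the affine space with coordinates $\xi_v$.

We first make a smooth base change over which $Y$ maps to $\widetilde T$. Take the group algebra of $O_b[Y]^\times$ over $O_b$, with basis elements $[h]$, and impose the relations $[u]=u$ for $u\in O_b^\times$. The result is a Laurent ring over $O_b$ with a semilinear action of $\Gamma$. By descent and spreading out, it gives a smooth morphism $B'\to B$ with geometrically integral fibres over a neighbourhood of the image of $b$. Put $U'=U\times_BB'$. If the neighbourhood is small, the boundary of $\ov{U'}$ has one prime divisor $D_v$ for each $v\in R$, and the equivariant homomorphism $h\mapsto h/[h]$ on $L_b$ defines a morphism
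$$\phi:Y\times_BB'\to\widetilde T,\qquad\dv(\phi^*h)=\sum_{v\in R}v(h)D_v.$$

Zariski locally on $U'$ there is a rational map $\xi$ to $Q_R$ with $\dv(\xi_v)=D_v$, because the semilocal rings $\mathcal O_{U',x}\otimes k_R$ have trivial Picard group. Then $\phi=\rho(\xi)u$ for a morphism $u$ to $\widetilde T$. Two choices of $\xi$ differ by a morphism to $Q_R$. Hence the $S$-torsors $\rho^{-1}(u)$, with the maps $\zeta\mapsto\xi\zeta$, glue to an $S$-torsor $\mathcal T$ over $U'$ and an $S$-equivariant morphism $\theta:\mathcal T\to\mathbb A_R$. Over $E=k(U')$, the map $\theta$ identifies $\mathcal T$ with $\rho^{-1}(\phi)$.

Let $\lambda\in\Lambda_b^\Gamma$ be primitive. Pulling its divisor back along $B'\to B$ gives a geometric DVR $A$ of $E$ with a centre on $B'$. The ring $\ov A$ is a DVR, and $\ord(\phi^*h)=\lambda(h)$. By (ii), $\mathcal T_E$ extends to a torsor over $A$. Since $H^1(A,Q_R)=0$, the extension has the form $\rho^{-1}(u)$ with $u\in\widetilde T(A)$. On its generic fibre the map $\theta(\zeta)/\zeta$ is $S$-invariant, so it is an element $\xi\in Q_R(E)$. We obtain $\phi=\rho(\xi)u$, and hence
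\begin{equation}\label{eq:decomp}
\lambda=\sum_{v\in R}\ord(\xi_v)\,v,
\end{equation}
with coefficients constant on $\Gamma$-orbits. The monoid $\Lambda_b^\Gamma$ contains the interior point $\sum_{v\in R}v$, so it generates the group $(L_b^\vee)^\Gamma$. This proves (B).

Finally, consider the functor of isomorphism classes of pairs $(\mathcal T,\theta)$ consisting of an $S$-torsor and an equivariant map to $\mathbb A_R$. It is pure, by Example \ref{ex:functors}(c) and because $\theta$ is a section of a vector bundle. If $U$ is complete for this functor, we can choose the extension above so that $\theta$ extends too. Then $\xi\in\mathbb A_R(A)$, and the coefficients in \eqref{eq:decomp} are nonnegative. This completes the proof of (2).
\end{proof}

\begin{rem}
The data at $b$ depend only on the smallest stratum containing $b$, so only finitely many conditions have to be checked. Condition (B), for all $H$, says that $\Z^{R_b}\to L_b^\vee$ is surjective with coflasque kernel. Dually, it says that
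$$0\to L_b\to\Z^{R_b}\to\Pic(\ov U\times_{\ov B}\Spec O_b)\to0$$
is a flasque resolution in the sense of \cite{CTS77}. For $B=\Spec k$ and $Y=T$, sufficiency is close to the theorem of \cite{BM13} that identifies the unramified cohomology of $T$ with the cohomological invariants of its flasque torus.
\end{rem}

\section{The case of normic bundles}\label{sec:main}

We return to \eqref{eq:Y} and to the varieties $X\subset X^c$. Wei's argument for the Brauer group reduces to cyclic groups. Condition (B) involves all subgroups, and we reduce it to groups of prime power order.

\begin{lem}\label{lem:group}
Let $\ell$ be a prime and $G$ a finite $\ell$-group acting on $Z_K$. Let $q$ be the least size of an orbit.
\begin{enumerate}[\rm(a)]
\item If $d$ divides the size of an orbit $\Omega$, then $\Omega$ is partitioned by the translates of a subset with $d$ elements.
\item For every $e\in\Z$, some $e$-admissible subset has exactly $q/\gcd(q,e)$ translates.
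\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $\Omega=G/G_0$. Since $G$ is an $\ell$-group, there is a subgroup $G_1\supset G_0$ with $[G_1:G_0]=d$. Take the subset $G_1/G_0$.

For (b), let $d$ be the $\ell$-part of $\gcd(e,n)$. As $q$ divides $n$, we have $\gcd(q,e)=\min(q,d)$. If $d\leq q$, apply (a) to a smallest orbit. If $d>q$, the orbits of size less than $d$ have total size a positive multiple of $d$. Add them up in decreasing order of size. Each size divides both $d$ and the preceding partial sum, so some partial sum equals $d$. This gives a $G$-stable subset with $d$ elements.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be any field, $K$ an \'etale $k$-algebra, $(B,\Delta)$ a normal crossings pair and $f$ a unit on $B\setminus\Delta$. The variety $X$ of Definition \ref{def:X} is $\F$-complete over $B$ for every pure functor $\F$ with transfers.

In particular, if $B$ is proper, then $\F(X)$ maps to $\F_\un(k(X))$. If moreover $\F$ is a Zariski sheaf and the maps $\F(V)\to\F(k(V))$ are injective, then
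$$\F(X)=\F(X^c)=\F_\un(k(X)).$$
\end{thm}

\begin{proof}
We check condition (iii) of Theorem \ref{thm:crit} in the coordinates \eqref{eq:lattice}. The vectors (h) with $|M|=1$ span the subspace $m=0$ as a convex cone. For each $i\in I_b$, there is a vector (v) with $m=1_{\{i\}}$. This gives (A).

For (B), let $G$ be the finite group through which $H$ acts on $Z_K$ and $I_b$. Suppose (B) holds for a Sylow subgroup $G_\ell$. Write a $G$-invariant vector $\lambda$ as a $G_\ell$-invariant combination of $R_b(X)$, and sum the translates of this expression over $G/G_\ell$. This expresses $[G:G_\ell]\lambda$ through $G$-orbit sums. The indices $[G:G_\ell]$ have no common factor, so we may assume that $G$ is an $\ell$-group. Let $\Omega_0\subset Z_K$ be an orbit of least size $q$, and let $\Theta$ be the group generated by the orbit sums.

Let $\Omega\neq\Omega_0$ be another orbit. By Lemma \ref{lem:group}(a), it is partitioned by the translates of a subset $M$ with $q$ elements. The vector $(1_M-1_{\Omega_0},0)$ is of type (h), and its orbit sum is
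$$\Bigl(1_\Omega-\frac{|\Omega|}{q}1_{\Omega_0},\,0\Bigr).$$
These sums generate all invariant vectors with $m=0$.

The second component of an invariant vector lies in
$$\Pi=\{m\in(\Z^{I_b})^G:q\mid e(m)\},$$
because $q$ divides the size of every orbit in $Z_K$. It remains to show that $\Theta$ projects onto $\Pi$, and we may assume $I_b\neq\emptyset$. Choose an orbit $J_0\subset I_b$ for which $e(1_{J_0})$ generates the largest subgroup of $\Z/q$. The subgroups of $\Z/q$ are totally ordered. So for each other orbit $J$ there is an integer $0\leq c_J<q$ such that $m_J=1_J+c_J1_{J_0}$ lies in $\Pi$. The group $\Pi$ is generated by the $m_J$ and by
$$\frac{q}{\gcd(q,e(1_{J_0}))}\,1_{J_0}.$$
By \eqref{eq:weights}, the $m_J$ and $1_{J_0}$ are invariant weights. For any invariant weight $m$, Lemma \ref{lem:group}(b) gives a vector of type (v) whose orbit sum projects to $\frac{q}{\gcd(q,e(m))}m$. Hence all the generators of $\Pi$ are reached. This proves (B), and so the first assertion.

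If $B$ is proper, every geometric DVR of $k(X)$ has a centre on $B$. Under the last hypotheses, an unramified element extends to a neighbourhood of each codimension one point of $X^c$. These extensions glue, and the result extends to $X^c$ by purity. Thus $\F(X^c)\subset\F(X)\subset\F_\un(k(X))\subset\F(X^c)$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose that $B$ is projective.
\begin{enumerate}[\rm(1)]
\item $\Br(X)=\Br(X^c)$.
\item $\Pic(\ov{X^c})\cong\Pic(\ov X)\oplus\Div_{\ov{X^c}\setminus\ov X}(\ov{X^c})$ as $\Gamma$-modules.
\item If $k$ is perfect, then $\F(X)=\F(X^c)$ for all functors in Example \ref{ex:functors}\,{\rm(d)}. In particular, $X$ computes unramified cohomology in all degrees.
\item If $k$ is perfect, then for every field $F\supset k$ the natural map from the Suslin homology group $H_0^{\mathrm{Sus}}(X_F)$ to $\mathrm{CH}_0(X^c_F)$ is an isomorphism.
\end{enumerate}
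\end{cor}

\begin{proof}
Parts (1) and (3) are cases of the theorem.

For (2), let $w$ be the valuation of a deleted divisor $D_w$, with centre $b\in\ov B$. By (B), we can write $w=\sum_{v\in R_b(X)}n_{w,v}v$ in $L_b^\vee$, with coefficients invariant under the stabilizer of $w$. Doing this for one $w$ in each orbit makes the whole choice $\Gamma$-equivariant. Let $D$ be a divisor on $\ov X$. As $O_b[Y]$ is factorial, $D$ agrees on $\Spec O_b[Y]$ with the divisor of a function $\varphi$. The integer
$$c_w(D)=w(\varphi)+\sum_vn_{w,v}\bigl(\mathrm{mult}_v(D)-v(\varphi)\bigr)$$
does not depend on $\varphi$. The map $D\mapsto D+\sum_wc_w(D)D_w$ is an equivariant section of $\Div(\ov{X^c})\to\Div(\ov X)$. It takes the divisor of a function on $\ov X$ to the divisor of the same function on $\ov{X^c}$. Dividing by principal divisors gives (2).

For (4), let $h_0(V)$ be the Nisnevich sheaf associated with $H_0(C_*\Z_{\mathrm{tr}}(V))$. It is a homotopy invariant sheaf with transfers \cite[Theorem 13.8]{MVW}, and $\Hom(h_0(V),\F)=\F(V)$ for every such sheaf $\F$. By (3) and Yoneda's lemma, $h_0(X)\to h_0(X^c)$ is an isomorphism. The stalk of $h_0(V)$ at a finitely generated field $F$ is $H_0^{\mathrm{Sus}}(V_F)$, which is $\mathrm{CH}_0(V_F)$ for projective $V$. A limit argument gives all $F$.
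\end{proof}

\section{The case of one variable}\label{sec:curve}

Let $B=\PP^1$ and $f=P$. For $x\in\ov\Delta$ let $e_x$ be the order of $P$ at $x$, so that $e_\infty=-\deg P$. For $x\neq\infty$, let $p_x$ be the corresponding monic irreducible polynomial over $k_s$. The boundary divisors of $\ov X$ are the $D_{M,M'}$ of type (h) and the $D_{x,M}$ with $M$ an $e_x$-admissible subset. Since $\Pic(\ov Y)=0$, the module $\Pic(\ov X)$ is the quotient of the free group on these divisors by the elements
\begin{align*}
\dv(z_\sigma)&=\sum_{(M,M'),\ \sigma\in M}(D_{M,M'}-D_{M',M})+\sum_x\sum_{M\ni\sigma}\frac{e_x}{|M|}D_{x,M},\\
\dv(p_x)&=\sum_MD_{x,M}-\deg(p_x)\sum_MD_{\infty,M}.
\end{align*}
By Corollary \ref{cor:main}(2), this is a closed formula for $\Pic(\ov{X^c})$ up to a permutation summand.

Over a curve the criterion becomes numerical. For $v\in L_x^\vee$, write $m(v)$ for its value on a uniformizer at $x$. If $v$ comes from a divisor, this is its multiplicity in the fibre.

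\begin{lem}\label{lem:curve}
Let $U$ be a monomial partial compactification of a torsor under a $k$-torus over a curve. Suppose that {\rm(A)} and {\rm(B)} hold at the generic point, as they do if the generic fibre is proper. Then they hold everywhere if and only if, for all $x\in\ov\Delta$ and all open $H$ fixing $x$,
\begin{equation}\label{eq:gcd}
\text{the integers }m(v)\,|Hv|,\ v\in R_x(U),\text{ generate }m\bigl((L_x^\vee)^H\bigr).
\end{equation}
\end{lem}

\begin{proof}
If the generic fibre is proper, apply Theorem \ref{thm:crit} over an open subset of the curve above which $U$ is proper. Next, the kernel of $m$ is the lattice attached to the generic point, and the elements of $R_x(U)$ in it are the horizontal valuations. So (B) at $x$ is equivalent to \eqref{eq:gcd}. This condition forces $m(v)>0$ for some $v$, which gives (A).
\end{proof}

Wei \cite[\S2]{Wei22} works in characteristic zero and first arranges that $n\mid\deg P$. The generic fibre of his variety $X'$ is a twisted smooth complete toric variety, and the fibre at infinity is smooth and geometrically integral. Over a root $x$, its components are those given by \eqref{eq:chart} for all $M$ with $|M|$ dividing $\gcd(e_x,n)$. For a Galois field extension $K/k$ he also considers the open subset, here denoted $X''$, in which $|M|$ is $1$ or $\gcd(e_x,n)$. Taking $\F=\Br$ below recovers his theorem.

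\begin{cor}\label{cor:wei}
The variety $X'$, and for $K/k$ Galois the variety $X''$, is $\F$-complete over $\PP^1$ for every pure functor $\F$ with transfers.
\end{cor}

\begin{proof}
We check \eqref{eq:gcd}. At infinity there is an invariant component of multiplicity one. At a root, \eqref{eq:gcd} holds for $X$ by Theorem \ref{thm:main}, and $X'$ has all the components of $X$. In the Galois case, the stabilizer in $\Gal(K/k)$ of an admissible set $M$ acts freely on $Z_K$, so its order divides $\gcd(e_x,n)$. It therefore stabilizes a set $M^*$ with $\gcd(e_x,n)$ elements. The size of the $H$-orbit of $M^*$ divides that of $M$, so \eqref{eq:gcd} holds for $X''$.
\end{proof}

The list of vertical divisors of $X$ cannot be shortened in general.

\begin{prop}\label{prop:min}
Let $n\geq3$. Let $p$ be a separable irreducible factor of $P$ of degree at least two, whose exponent $e$ is not divisible by $n$. Let $k_1$ be the splitting field of $p$, and suppose that $\Gal(k_s/k_1)$ acts on $Z_K$ through the full symmetric group. Let $X_0$ be obtained from $X$ by deleting any one irreducible component of the fibre over $p=0$. Then $\Br(X_{0,k'})\neq\Br(X^c_{k'})$ for some finite separable extension $k'/k$.
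\end{prop}

\begin{proof}
The components of this fibre correspond to the sizes of the $e$-admissible sets. Let $d$ be the deleted size. We claim that there are a permutation $\gamma$ of $Z_K$ and a prime $\ell$ dividing its order, with two properties: $\gamma$ stabilizes a set of size $d$, and $\ell$ divides the length of the $\gamma$-orbit of every admissible set of any other size.

If $d>1$, it is a power of a prime $\ell$, and the other sizes are prime to $\ell$. Take $\gamma$ of order $\ell$ without fixed points. If $d=1$, take an $(n-1)$-cycle. Let $d_1,\dots,d_s$ be the other sizes, so that $\prod d_i=\gcd(e,n)\leq n/2$. A set of size $d_i$ meets the cycle in $d_i$ or $d_i-1$ points, and $d_i$ is prime to $n-1$. So the order of its stabilizer in $\langle\gamma\rangle$ divides
$$\delta=\gcd\Bigl(n-1,\prod_i(d_i-1)\Bigr)<n-1.$$
Any prime $\ell$ dividing $(n-1)/\delta$ will do. This proves the claim.

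Let $k'/k_1$ be the extension corresponding to $\langle\gamma\rangle$, let $\chi$ be a character of $\langle\gamma\rangle$ of order $\ell$, and let $x\neq x'$ be roots of $p$. The cyclic algebra $(\chi,(t-x)/(t-x'))$ can ramify only over $x$ and $x'$. Its residue along a component there is the restriction of $\pm\chi$ to the function field of that component. By the claim, this residue vanishes on all components of $X_{0,k'}$, so the class lies in $\Br(X_{0,k'})$. It does not vanish on $D_{x,M}$ for a $\gamma$-stable $M$ of size $d$, since this divisor is geometrically integral over $k'$.
\end{proof}

\begin{rem}
Transfers cannot be dropped from Theorem \ref{thm:main} or Corollary \ref{cor:wei}. Let $n=4$ and $e_x=2$, and let $H$ act through $A_4$. The vector $((1,1,1,1),2)$ lies in $\Lambda_x^H$. The vertical orbit sums have $m=4$ and $m=6$. So the condition of Theorem \ref{thm:crit}(2) fails.
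\end{rem}

\begin{exam}
For other tori, divisors of multiplicity one need not suffice. Let $k_4/k$ be cyclic of degree four, with quadratic subfield $k_2$. The equation $N_{k_4/k_2}(\mathbf z)=t$ defines a torsor over $\Gm$ under a two-dimensional $k$-torus. At $t=0$ the lattice is
$$\{(a,m):a_1+a_3=a_2+a_4=m\},$$
and the Galois group permutes the $a_i$ cyclically. Every vector with $m=1$ has an orbit of length four, whereas $((1,1,1,1),2)$ is invariant. So no monomial partial compactification that is smooth over $\PP^1$ satisfies (B).
\end{exam}

\begin{exam}
Higher invariants can be nonconstant when the Brauer group is constant. Let $k=\Q_2((s))$, $K=k(\sqrt[3]2)$ and $P=t(t-1)(t-s)$. The extension $K/k$ has no nontrivial cyclic subextension and $P$ is split and separable, so $\Br(X^c)$ is constant by \cite[Propositions 2.3 and 2.5]{CHS03}.

Let $\beta\in H^2(\Q_2,\mu_3)$ be nonzero; it vanishes over $K$. Put
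$$\alpha=\beta\cup\bigl(t/(t-1)\bigr)\in H^3(k(X),\mu_3^{\otimes2}).$$
The function fields of the divisors of $X$ over $t=0$ and $t=1$ contain $K$. Hence $\alpha$ has no residue on $X$, and it is unramified by Corollary \ref{cor:main}(3). The values $P(s^{-1})$ and $P(s^2)$ are cubes in $k$, so $Y$ has rational points over $t=s^{-1}$ and $t=s^2$. There $\alpha$ takes the values $0$ and $2\beta\cup(s)\neq0$. Thus $\alpha$ is not constant.
\end{exam}

\end{document}
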